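\documentclass[11pt, oneside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\IV}{\operatorname{IV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\0}{\mathbf{0}}

\title{A short proof of the lower bound on the maximum\\ of the integer-valued Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wirth proved that at high temperature the integer-valued Gaussian free field on a planar box of side $L$ has a maximum of order $\log L$. We give a short, self-contained proof of this result. In place of the Fr\"ohlich--Spencer expansion into charge densities, we use one elementary step, iterated over scales, which propagates a single norm bound.
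\end{abstract}

\section{Introduction and main result}

As part of their proof of the Berezinskii--Kosterlitz--Thouless transition, Fr\"ohlich and Spencer \cite{FS} showed in 1981 that the planar integer-valued Gaussian free field delocalizes at high temperature. In 2019, Wirth \cite{W} adapted their multiscale expansion, as presented by Kharash and Peled \cite{KP}, to show that the maximum of the field in a box of side $L$ is of order $\log L$. Here we prove Wirth's theorems, including the delocalization estimate behind them, by a much shorter argument. The only results we quote for this are the Poisson summation formula and the asymptotics of the Green's function of simple random walk.

\subsection{Integer-valued discrete Gaussian free field}

A \emph{square domain} $\Lambda$ of side-length $L>2$ is a translate of $\{0,\dots,L-1\}^2\subset\Z^2$, with nearest-neighbor edges $j\sim l$. Its boundary $\partial\Lambda$ consists of its sites that have a neighbor outside $\Lambda$, and its interior is $\Lambda^o=\Lambda\setminus\partial\Lambda$. Given $\beta>0$ and $h:\partial\Lambda\to\Z$, the \emph{integer-valued discrete Gaussian free field} (IV-GFF) is the random function $m:\Lambda\to\Z$ that equals $h$ on $\partial\Lambda$ and has law
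\[
\Prob^{\IV}_{\beta,\Lambda,h}(m=g)\ \propto\ \exp\Big[-\frac\beta2\sum_{j\sim l}(g_j-g_l)^2\Big],
\]
each edge of $\Lambda$ being counted once.

\begin{theorem}\label{thm-main}
There exist $\beta_0>0$ and $L_0>2$ such that, with $c_0=10^{-4}$, every square domain $\Lambda$ of side-length $L\ge L_0$ and every $0<\beta<\beta_0$ satisfy
\[
\Prob^{\IV}_{\beta,\Lambda,\0}\Big(\max_{j\in\Lambda}m_j\ge\frac{c_0}{\sqrt\beta}\log L\Big)\ge1-L^{-c_0}.
\]
\end{theorem}

This contains both main theorems of \cite{W}. Theorem~1 there gives a polynomial rate for $\max|m_j|$. Theorem~2 there treats $\max m_j$, with probability $1-\epsilon$ and a constant depending on $\epsilon$. The order $\beta^{-1/2}\log L$ is optimal, by \eqref{eq-upper} below and a union bound.

\subsection{Discrete Gaussian free field}

Allowing real heights with the same energy gives the \emph{discrete Gaussian free field} (GFF). The leading order of its maximum was found by Bolthausen, Deuschel and Giacomin \cite{BDG}, and Garban and Sep\'ulveda \cite{GS2} showed that the maximum of the IV-GFF is smaller at that order. We use the GFF as a reference measure, mainly through the fact that its components along directions orthogonal for the Dirichlet form are independent.

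\subsection{Discussion}

The difficulty in Theorem~\ref{thm-main} is a lower bound on the moment generating function. To prove it, we write the partition function as a GFF expectation of a product of factors $1+F_x$, where $F_x$ has range $\ell$ and norm at most $\ell^{-30}$, and we pass from scale $\ell$ to scale $\ell^{3/2}$. A product of two or more of the $F_x$ is already small enough for the new scale. A single $F_x$ can be isolated and then averaged over one Gaussian direction, which makes it small enough too, apart from a part that depends only on gradients. That part is set aside for good.

The strategy of taking convex combinations of products of positive factors, and then using spin waves that leave the neutral factors unchanged, is due to Fr\"ohlich and Spencer \cite{FS}; see also the later treatment of the Coulomb gas by Marchetti, Klein and Perez \cite{MKP}. Our contribution is the way it is carried out. The proofs in \cite{FS,KP,W} follow each charge density through all scales. They measure its entropy by covers with squares, bound that entropy by the number of well-separated squares, build a spin wave for each such square, and translate into the complex domain. Lemma~\ref{lm-separation} below lets us forget the internal structure of a factor after each step, so none of this is needed. We also dispense with the symmetrized field, the monotonicity in the boundary condition and the iteration over annuli used in \cite{W}.

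Several other ingredients are borrowed. Up to the constant, Theorem~\ref{thm-convex} is the shift-uniform variance bound that Garban and Sep\'ulveda \cite{GS1} obtained from the Fr\"ohlich--Spencer expansion, so only its proof is new. The removal of a white noise to smooth the integer constraint follows Bauerschmidt, Park and Rodriguez \cite{BPR}, and submultiplicative Taylor norms are standard in that literature. The choice of scales, with the alternative between one defect and two, is modelled on von Dreifus and Klein \cite{vDK}. Logarithmic spin waves appear in McBryan and Spencer \cite{MS}. The repeated trials near the boundary and the Cauchy--Schwarz step of Section~\ref{sec-max} come from \cite{W}, which credits \cite{MP} for an earlier use of repeated trials.

There are other routes to logarithmic fluctuations. One combines the percolation argument of Lammers \cite{L1} (see also \cite{AHPS}) with his dichotomy theorem \cite{L2}. Another passes through the much finer results on the scaling limit \cite{BPR,OAI}. We use neither.

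Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-max} derives Theorem~\ref{thm-main} from the moment generating function bound, and Section~\ref{sec-mgf} reduces that bound to the renormalization step, which is proved in the Appendix.

\section{Notation and preliminaries}\label{sec-prelim}

The letters $C,c$ denote positive absolute constants that may change from line to line. Distances are Euclidean, and $B(x,r)$ is the closed disc with center $x$ and radius $r$. We write $U=\Lambda^o$ and extend the elements of $\R^U$ by zero to $\Z^2$.

\subsection{The Green's function}

For functions on $\Z^2$, at least one of which has finite support, put
\[
\langle f,g\rangle=\sum_jf_jg_j,\qquad D(f,g)=\sum_{j\sim l}(f_j-f_l)(g_j-g_l),\qquad D(f)=D(f,f).
\]
The Green's function $G=G_\Lambda$ is the inverse of the matrix of $D$ on $\R^U$, so that $D(Gf,g)=\langle f,g\rangle$ for $f,g\in\R^U$. Since $D(f)\le8\langle f,f\rangle$, we have $G\ge\frac18\mathrm{Id}$ as quadratic forms. Uniformly over square domains and $j\in\Lambda^o$,
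\begin{equation}\label{eq-green}
G_\Lambda(j,j)=\frac1{2\pi}\log\dist(j,\partial\Lambda)+O(1).
\end{equation}
This standard estimate follows from \cite[Theorem 4.4.4 and Proposition 4.6.2]{LL}, on comparing $\Lambda$ with a square centered at $j$ and with a half-plane.

\subsection{The shifted partition function}

For $s\in\R^U$ define
\[
Z(s)=\sum_{g\in\Z^U}\exp\Big[-\frac\beta2D(g-s)\Big].
\]
Let $\tilde h\in\R^U$ be the restriction to $U$ of the discrete harmonic extension of $h$. Under $\Prob^{\IV}_{\beta,\Lambda,h}$, the probability that $m|_U=g$ is proportional to $\exp[-\frac\beta2D(g-\tilde h)]$. Completing the square gives, for $f\in\R^U$,
\begin{equation}\label{eq-mgf}
\E^{\IV}_{\beta,\Lambda,h}\big[e^{\langle f,m\rangle}\big]
=\exp\Big(\langle f,\tilde h\rangle+\frac{\langle f,Gf\rangle}{2\beta}\Big)\,\frac{Z(\tilde h+\beta^{-1}Gf)}{Z(\tilde h)}.
\end{equation}
By Poisson summation, the periodic function $Z$ has positive Fourier coefficients, so $Z(s)\le Z(0)$. This yields the familiar upper bound
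\begin{equation}\label{eq-upper}
\E^{\IV}_{\beta,\Lambda,\0}\big[e^{\langle f,m\rangle}\big]\le\exp\Big(\frac{\langle f,Gf\rangle}{2\beta}\Big).
\end{equation}

\subsection{Markov field property}

Take disjoint square domains $\Pi_i\subset\Lambda$ and condition on $m$ outside their interiors. The weight then factorizes, so the restrictions $m|_{\Pi_i}$ are independent IV-GFFs with boundary conditions $m|_{\partial\Pi_i}$.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-max}

\subsection{Domain decomposition}\label{sec-trials}

In this section $\Prob=\Prob^{\IV}_{\beta,\Lambda,\0}$. Let $n=\lfloor L^{1/6000}\rfloor$. Along the bottom side of $\Lambda$, place $M=\lfloor L/(2n+1)\rfloor$ disjoint square domains $\Pi_1,\dots,\Pi_M\subset\Lambda$ of side-length $2n+1$. The center $j_i$ of $\Pi_i$ is then at distance $n$ from both $\partial\Pi_i$ and $\partial\Lambda$. Let $\cF$ be the $\sigma$-field generated by $m$ outside $\bigcup_i\Pi_i^o$, and set
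\[
V_i=\sqrt\beta\,m_{j_i},\qquad p_i=\Prob(V_i\ge2\log n\mid\cF).
\]

\begin{proposition}\label{prop-trial}
There exist $\beta_0>0$ and $L_0$ such that $\Prob(p_i<n^{-5001})\le2/n$ for all $0<\beta<\beta_0$, $L\ge L_0$ and $1\le i\le M$.
\end{proposition}

The theorem follows quickly. By Markov's inequality, with probability at least $1-4/n$ at least half of the indices satisfy $p_i\ge n^{-5001}$. The $V_i$ are independent given $\cF$, and $M\ge n^{5999}/4$, so for large $L$
\[
\Prob\Big(\max_iV_i<2\log n\Big)\le\frac4n+\exp\Big(-\frac M2\,n^{-5001}\Big)\le\frac5n.
\]
For large $L$ we also have $\log n\ge c_0\log L$ and $5/n\le L^{-c_0}$, which proves Theorem~\ref{thm-main}.

\subsection{Proof of Proposition~\ref{prop-trial}}

We need the following counterpart of \eqref{eq-upper}, proved in Section~\ref{sec-mgf}.

\begin{proposition}\label{prop-lower}
There exists $\beta_0>0$ such that for all $0<\beta<\beta_0$, all square domains $\Lambda$, all $h:\partial\Lambda\to\Z$ and all $f\in\R^{\Lambda^o}$,
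\[
\E^{\IV}_{\beta,\Lambda,h}\big[e^{\langle f,m\rangle}\big]\ge\exp\Big(\E^{\IV}_{\beta,\Lambda,h}\big[\langle f,m\rangle\big]+\frac{\langle f,G_\Lambda f\rangle}{4\beta}\Big).
\]
\end{proposition}

By \eqref{eq-green}, for large $L$ both $G_\Lambda(j_i,j_i)$ and $G_{\Pi_i}(j_i,j_i)$ lie between $\frac18\log n$ and $\frac14\log n$. Put $\mu_i=\E[V_i\mid\cF]$. Applying \eqref{eq-upper} in $\Lambda$ and Proposition~\ref{prop-lower} in $\Pi_i$, we get for all real $t$
\begin{equation}\label{eq-two}
\E\big[e^{tV_i}\big]\le n^{t^2/8},\qquad\E\big[e^{tV_i}\mid\cF\big]\ge e^{t\mu_i}\,n^{t^2/32}.
\end{equation}
The first bound, with Markov's and Jensen's inequalities, gives
\[
\Prob(\mu_i<-\log n)\le n^{-4}\,\E\big[e^{-4V_i}\big]\le n^{-2},\qquad
\Prob\Big(\E\big[e^{200V_i}\mid\cF\big]>n^{5001}\Big)\le n^{-1}.
\]
Suppose that neither of these events occurs. Use the second bound with $t=100$, split according to whether $V_i<2\log n$, and apply Cauchy--Schwarz:
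\[
n^{212}\le\E\big[e^{100V_i}\mid\cF\big]\le n^{200}+\big(n^{5001}p_i\big)^{1/2}.
\]
Hence $p_i\ge n^{-5001}$. \qed

\subsection{Free and periodic boundary conditions}

As in \cite{W}, the result extends to the field on the box with free boundary, or on the torus, pinned to zero at one site $o$. The proof of \eqref{eq-upper} applies with the Green's function $G_o$ of the walk killed at $o$. Its diagonal entries are effective resistances, and so $G_o(j,j)\le C\log L$ \cite[Chapter 2]{LP}.

Discard the square $\Pi_i$ containing $o$, if there is one. Let $\bar V_i$ be the value at $j_i$ of the harmonic extension of $\sqrt\beta\,m|_{\partial\Pi_i}$. It is $\cF$-measurable, and for the GFF the analogue of $V_i-\bar V_i$ has variance $G_{\Pi_i}(j_i,j_i)$. Thus \eqref{eq-two}, and with it Proposition~\ref{prop-trial}, holds for $V_i-\bar V_i$ in place of $V_i$. Since $\bar V_i$ is a convex combination of values of $\sqrt\beta\,m$, we also have $\E[e^{-t\bar V_i}]\le L^{Ct^2}$, which gives $\Prob(\bar V_i<-\log n)\le L^{-c}$. Therefore $\Prob(V_i\ge\log n\mid\cF)\ge n^{-5001}$ outside an event of probability $2/n+L^{-c}$. The argument of Section~\ref{sec-trials} now gives $\max m\ge c_0\beta^{-1/2}\log L$ with probability at least $1-L^{-c}$, for large $L$ and a smaller $c$.

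\section{Proof of Proposition~\ref{prop-lower}}\label{sec-mgf}

For $\kappa\ge0$, let $\cC(\kappa)$ be the class of functions $Y:\R^U\to(0,\infty)$ for which $\log Y+\kappa D$ is convex. These classes increase with $\kappa$, and $\cC(\kappa)\cdot\cC(\kappa')\subset\cC(\kappa+\kappa')$. Each class is closed under translations of the argument. It is also closed under mixtures, since a mixture of log-convex functions is log-convex by H\"older's inequality. From now on
\[
\delta=e^{-1/\beta}.
\]

\begin{theorem}\label{thm-convex}
There exists $\beta_0>0$ such that $Z\in\cC(\delta)$ for all $0<\beta<\beta_0$ and all square domains.
\end{theorem}

To deduce Proposition~\ref{prop-lower}, decrease $\beta_0$ so that $\delta\le\beta/4$. Since $D(\beta^{-1}Gf)=\beta^{-2}\langle f,Gf\rangle$, the theorem and \eqref{eq-mgf} show that
\[
t\longmapsto\log\E^{\IV}_{\beta,\Lambda,h}\big[e^{t\langle f,m\rangle}\big]-\frac{t^2\langle f,Gf\rangle}{4\beta}
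\]
is convex. At $t=1$ it lies above its tangent at $t=0$, and this is the proposition. It remains to prove Theorem~\ref{thm-convex}.

\subsection{Periodic single-site weights}

A centered Gaussian variable of variance $v$, reduced modulo $1$, has density
\[
\theta_v(t)=1+2\sum_{q\ge1}e^{-2\pi^2vq^2}\cos(2\pi qt).
\]
In particular $\sup|\theta_v-1|\le e^{-v}$ for $v\ge1$. Let $\zeta,\phi,\chi$ be independent centered Gaussian vectors in $\R^U$ with respective covariances
\[
\frac{\mathrm{Id}}{16\beta},\qquad\frac G{2\beta},\qquad\frac G{2\beta}-\frac{\mathrm{Id}}{16\beta}\ge0.
\]
Thus $\phi$ is a GFF, with density proportional to $e^{-\beta D(\phi)}$. The vector $\zeta-\phi-\chi$ has covariance $G/\beta$, so its density modulo $\Z^U$ is proportional to $Z$. Conditioning on $\phi$ and $\chi$, we find
\begin{equation}\label{eq-smooth}
Z(s)=\mathrm{const}\cdot\E\big[Y_0(s+\chi)\big],\qquad Y_0(s)=\E\Big[\prod_{x\in U}\theta_{1/(16\beta)}(\phi_x+s_x)\Big].
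\end{equation}
It is therefore enough to show that $Y_0\in\cC(\delta)$.

\subsection{Local factors}

For a bounded set $S\subset\R^2$, consider the smooth real functions $F(\phi,s)$ of $\phi,s\in\R^{\Z^2}$ that depend only on the coordinates in $S\cap\Z^2$ and satisfy
\begin{equation}\label{eq-periodic}
F(\phi+t,s)=F(\phi,s+t)\quad(t\in\R),\qquad F(\phi+1,s)=F(\phi,s).
\end{equation}
Here a constant is added to every coordinate. Let $\cA(S)$ be the space of such functions for which
\[
\|F\|=\sup_{\phi,s}\ \sup_{\|\sigma\|_\infty\le1}\Big(|F|+|\partial_\sigma F|+\tfrac12|\partial_\sigma^2F|\Big)
\]
is finite, where $\partial_\sigma$ is the derivative \emph{in the variable $s$} in direction $\sigma$. By the Leibniz rule, $\|FF'\|\le\|F\|\,\|F'\|$. We call $F$ \emph{neutral} if $F(\phi+t,s)=F(\phi,s)$ for all real $t$.

The next lemma identifies the factors that can be set aside.

\begin{lemma}\label{lm-freeze}
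Let $r\ge1$, $\epsilon\le\frac12$ and $X\subset U$. For $x\in X$, let $F_x\in\cA(B(x,r))$ satisfy $\|F_x\|\le\epsilon$. Suppose that for each $x$, either $F_x$ is neutral or $B(x,r)$ contains a site outside $U$. Then for every $\phi$, the function $s\mapsto\prod_{x\in X}(1+F_x(\phi,s))$ on $\R^U$ belongs to $\cC(100r^3\epsilon)$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\R^U$ and let $\omega_x$ be the oscillation (maximum minus minimum) of $\sigma$ on the sites of $B(x,r)$. If the disc contains a site outside $U$, then $|\sigma|\le\omega_x$ on it. If $F_x$ is neutral, the same holds after subtracting the constant $\sigma_x$ from $\sigma$, which by \eqref{eq-periodic} does not change the derivatives of $F_x$. In both cases,
\[
\partial_\sigma^2\log(1+F_x)=\frac{\partial_\sigma^2F_x}{1+F_x}-\frac{(\partial_\sigma F_x)^2}{(1+F_x)^2}\ge-(4\epsilon+4\epsilon^2)\,\omega_x^2\ge-6\epsilon\,\omega_x^2.
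\]
Any two sites of the disc are joined inside it by a path of at most $3r$ edges. By Cauchy--Schwarz, $\omega_x^2$ is at most $3r$ times the sum of $(\sigma_j-\sigma_l)^2$ over the edges in the disc. Each edge lies in at most $9r^2$ of the discs, so $\sum_x\partial_\sigma^2\log(1+F_x)\ge-162r^3\epsilon D(\sigma)$. As $\partial_\sigma^2D=2D(\sigma)$, the lemma follows.
\end{proof}

\subsection{Renormalization step}

Let $\ell_0$ be a large absolute constant and define
\[
\ell_{k+1}=\ell_k^{3/2},\qquad\kappa_k=\delta\sum_{i<k}\ell_i^{-1},\qquad\lambda_k=\prod_{i<k}\big(1-22\,\ell_i^{-1/2}\big)^{-1}.
\]
For $\ell_0$ large, $\kappa_k\le\delta$ and $\lambda_k\le2$ for all $k$.

\begin{definition}\label{def-level}
A function $Y$ on $\R^U$ is \emph{of level $k$} if it can be written as an expectation over the GFF $\phi$,
\[
Y(s)=\E\Big[W(\phi,s)\prod_{x\in X}\big(1+F_x(\phi,s)\big)\Big],
\]
where $X\subset U$ and the following conditions hold.
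\begin{enumerate}[(i)]
\item $F_x\in\cA(B(x,\ell_k))$ and $\|F_x\|\le\delta\ell_k^{-30}$ for each $x\in X$.
\item $W$ is bounded and continuous, and $W(\phi,\cdot)\in\cC(\kappa_k)$ for each $\phi$.
\item There is a $\lambda_k$-Lipschitz map $T:\R^2\to\R^2$, with $|T(y)-y|\le\ell_k$ for all $y$, such that
\[
W(\phi+\psi,s)=W(\phi,s)
\]
whenever $\psi=u\circ T|_{\Z^2}$ for some $u:\R^2\to\R$ and $\psi$ vanishes at all sites within distance $\ell_k$ of $\Z^2\setminus U$.
\end{enumerate}
\end{definition}

The weight $W$ collects the factors that have been set aside. The map $T$ collapses the support of each neutral one to a point.

\begin{theorem}\label{thm-step}
If $\ell_0$ is large enough, there exists $\beta_1>0$ such that for all $0<\beta<\beta_1$, all square domains and all $k\ge0$, every function of level $k$ is a finite convex combination of functions of level $k+1$.
\end{theorem}

\subsection{Finishing the proof of Theorem~\ref{thm-convex}}

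Fix $\ell_0$ as in Theorem~\ref{thm-step}. For $\beta\le1$, the function $F_x=\theta_{1/(16\beta)}(\phi_x+s_x)-1$ has norm at most $Ce^{-\pi^2/(8\beta)}$. Since $\pi^2>8$, this is at most $\delta\ell_0^{-30}$ when $\beta$ is small. So $Y_0$ is of level $0$, with $W=1$ and $T$ the identity.

Choose $k$ with $\ell_k\ge L$. By Theorem~\ref{thm-step}, $Y_0$ is a convex combination of functions of level $k$. Every disc $B(x,\ell_k)$ contains a site outside $U$, so Lemma~\ref{lm-freeze} applies to the product in Definition~\ref{def-level} and places it in $\cC(100\,\delta\ell_k^{-27})\subset\cC(\delta/\ell_k)$. Multiplying by $W$ and averaging over $\phi$ shows that every function of level $k$ lies in $\cC(\kappa_{k+1})\subset\cC(\delta)$. Hence so does $Y_0$, and by \eqref{eq-smooth} so does $Z$. \qed

\appendix
\section{Appendix: Proof of Theorem~\ref{thm-step}}

\subsection{Expansion as a convex combination}

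We first show that a product of small local factors is an average of products in which every factor is either isolated or quadratically small.

\begin{lemma}\label{lm-separation}
Let $R$ exceed a suitable absolute constant, and let $0<\ell\le R/2$ and $\epsilon\le R^{-3}$. Let $X\subset\Z^2$ be finite, and for $x\in X$ let $F_x\in\cA(B(x,\ell))$ satisfy $\|F_x\|\le\epsilon$. Then $\prod_{x\in X}(1+F_x)$ is a finite convex combination of products
\begin{equation}\label{eq-separated}
\prod_{x\in I}(1+H_x)\prod_{y\in J}(1+K_y),
\end{equation}
where $I,J$ are disjoint subsets of $X$ and
\begin{enumerate}[(a)]
\item the discs $B(x,R)$, $x\in I$, are pairwise disjoint;
\item $H_x\in\cA(B(x,\ell))$ and $\|H_x\|\le R^3\epsilon$;
\item $K_y\in\cA\big(B(y,11R)\setminus\bigcup_{x\in I}B(x,R)\big)$ and $\|K_y\|\le R^7\epsilon^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof the factors are attached to distinct sites of $X$, and each is labelled \emph{simple} or \emph{composite}. Initially all are simple. A simple factor at $x$ will always have the form $1+H$ with $H$ a multiple of $F_x$.

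\emph{Merging.} Take a group consisting of simple factors $1+H_1,\dots,1+H_n$ and at most one composite factor $1+K$; put $K=0$ if there is none. Define $K'$ by
\[
(1+K)\prod_{i=1}^n(1+H_i)=1+H_1+\dots+H_n+K'.
\]
If $a=\sum_i\|H_i\|\le1$, then
\begin{equation}\label{eq-remainder}
\|K'\|\le(e^a-1-a)+e^a\|K\|\le a^2+3\|K\|.
\end{equation}
The product of the group is the average of the $n$ simple factors $1+(n+1)H_i$ and the factor $1+(n+1)K'$, which we label composite. To \emph{merge} the group is to replace it by one of these $n+1$ factors. We follow each outcome separately, which produces the convex combination. A composite outcome is attached to the site of $K$ if the group had a composite factor, and otherwise to any site of the group.

\emph{First stage.} Consider the tiling of the plane by the squares $[0,6R)^2+6Rz$, $z\in\Z^2$, together with its translates by $(3R,0)$, $(0,3R)$ and $(3R,3R)$. For each of these four tilings in turn, merge the simple factors attached to the sites of each square, if there are any. Two points at distance at most $3R$ share a square in one of the tilings. So the surviving simple factors are more than $3R$ apart, which gives (a). Each square creates at most one composite factor. If it is attached to $y$, it depends only on the sites of $B(y,9R)$, because $6\sqrt2R+\ell\le9R$.

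\emph{Second stage.} Go once through the composite factors of the first stage. Merge the one at $y$ with all the simple factors currently attached to sites of $B(y,10R)$. Suppose the outcome is composite, so that these simple factors disappear. The outcome depends only on $B(y,9R)$ and on the discs $B(x',\ell)$ of the simple factors just removed, all of which lie in $B(y,11R)$. A simple factor at $x$ that survives to the end has $|x-y|>10R$ and $|x-x'|>3R$, so $B(x,R)$ meets none of these discs. This gives the support condition in (c).

\emph{Norms.} The merges of the first tiling have $n\le CR^2$, and they leave at most one simple factor in each square. So all later merges have $n\le C$. A disc of radius $10R$ meets at most $C$ squares of the four tilings, so a simple factor takes part in at most $C$ merges. Hence $\|H\|\le CR^2\epsilon$ for every simple factor at all times, and every merge has $a\le CR^2\epsilon\le1$. A composite factor is created by one merge and takes part in one more. By \eqref{eq-remainder}, it ends with $\|K_y\|\le CR^2(R^2\epsilon)^2$. For large $R$ these bounds imply those in (b) and (c).
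\end{proof}

Now let $Y$ be of level $k$, with data $W$, $T$ and $(F_x)$. Put
\[
\ell=\ell_k,\qquad R=\frac{\ell_{k+1}}{11}=\frac{\ell^{3/2}}{11},\qquad\epsilon=\delta\ell^{-30}.
\]
The inequalities between scales used below all hold once $\ell_0$ is large. By Lemma~\ref{lm-separation}, we may assume that the product in $Y$ has the form \eqref{eq-separated}, with
\begin{equation}\label{eq-sizes}
\|H_x\|\le\delta\ell^{-25},\qquad\|K_y\|\le\delta\ell^{-45}=\delta\ell_{k+1}^{-30}.
\end{equation}
The $K_y$ already satisfy condition (i) at level $k+1$. Let $I_\partial$ be the set of $x\in I$ for which $B(x,2R)$ contains a site outside $U$; these factors will be moved into $W$. It remains to treat the $H_x$ with $x\in I_0=I\setminus I_\partial$.

\subsection{Spin wave construction}

Let $b=\log(R/(4\ell))\ge\frac14\log\ell$. For $x\in I_0$, define $\psi_x=u_x\circ T|_{\Z^2}$, where
\[
u_x(z)=\begin{cases}
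1,&|z-x|\le2\ell,\\[2pt]
b^{-1}\log\dfrac{R}{2|z-x|},&2\ell\le|z-x|\le R/2,\\[6pt]
0,&|z-x|\ge R/2.
\end{cases}
\]
Since $T$ moves points by at most $\ell$, the function $\psi_x$ equals $1$ on $B(x,\ell)$ and vanishes outside $B(x,R-1)$. In particular it vanishes within distance $\ell$ of $\Z^2\setminus U$. By (iii), adding a multiple of $\psi_x$ to $\phi$ does not change $W$.

To bound the energy of $\psi_x$, let $y\sim y'$ with $y\ne x$. The segment from $T(y)$ to $T(y')$ has length at most $2$ and stays within distance $\ell+2\le2\ell$ of $y$. At a point $z$ of this segment where $u_x$ is not locally constant, we have $|z-x|\ge2\ell$, and hence $|y-x|\le2|z-x|$. Therefore $|\psi_x(y)-\psi_x(y')|\le4/(b|y-x|)$. Summing the squares over the edges in $B(x,R)$ gives
\begin{equation}\label{eq-energy}
D(\psi_x)\le\frac{C\log R}{b^2}\le\frac C{\log\ell}.
\end{equation}

\subsection{Averaging over the spin waves}

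By (a), the functions $\psi_x\in\R^U$, $x\in I_0$, are orthogonal for $D$. As $\phi$ has density proportional to $e^{-\beta D(\phi)}$, the coefficients
\[
\xi_x(\phi)=\frac{D(\phi,\psi_x)}{D(\psi_x)}
\]
are centered Gaussians, independent of each other and of $\phi-\sum_x\xi_x(\phi)\psi_x$, with variances $v_x=1/(2\beta D(\psi_x))$. By \eqref{eq-energy}, we can choose an absolute constant $\beta_1$ such that $v_x\ge21\log\ell$ for $\beta<\beta_1$. Then $\sup|\theta_{v_x}-1|\le\ell^{-21}$.

Let $(\xi_x')$ be a copy of $(\xi_x)$ independent of $\phi$. In the expectation defining $Y$, replace $\phi$ by
\[
\phi+\sum_{x\in I_0}\big(\xi_x'-\xi_x(\phi)\big)\psi_x,
\]
which has the same law. This does not change $W$. By (a) and (c), it does not change the $K_y$, or the $H_x$ with $x\in I_\partial$. For $x\in I_0$, it adds the constant $\xi_x'-\xi_x(\phi)$ to the first argument of $H_x$. Integrating out the independent variables $\xi_x'$ therefore replaces each such $H_x$ by
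\[
\int_0^1H_x(\phi+t,s)\,\theta_{v_x}\big(t+\xi_x(\phi)\big)\,dt=N_x(\phi,s)+K_x(\phi,s),
\]
where
\[
N_x=\int_0^1H_x(\phi+t,s)\,dt,\qquad
K_x=\int_0^1H_x(\phi+t,s)\Big[\theta_{v_x}\big(t+\xi_x(\phi)\big)-1\Big]dt.
\]
The function $N_x\in\cA(B(x,\ell))$ is neutral, and $\|N_x\|\le\|H_x\|$. The coefficient $\xi_x(\phi)$ depends only on $\phi$ in $B(x,R)$, is unchanged when a constant is added to $\phi$, and does not involve $s$. Hence $K_x\in\cA(B(x,R))$, and by \eqref{eq-sizes}
\begin{equation}\label{eq-gain}
\|2K_x\|\le2\ell^{-21}\|H_x\|\le\delta\ell^{-45}.
\end{equation}
Finally, we expand each factor as
\[
1+N_x+K_x=\tfrac12(1+2N_x)+\tfrac12(1+2K_x).
\]
This exhibits $Y$ as the average, over all subsets $I_1\subset I_0$, of the functions
\[
\E\Big[W'\prod_{x\in I_0\setminus I_1}(1+2K_x)\prod_{y\in J}(1+K_y)\Big],\qquad
W'=W\prod_{x\in I_1}(1+2N_x)\prod_{x\in I_\partial}(1+H_x).
\]

\subsection{The conditions at the next level}

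We check that each of these functions is of level $k+1$. Condition (i) follows from \eqref{eq-sizes} and \eqref{eq-gain}, since $11R=\ell_{k+1}$.

For (ii), apply Lemma~\ref{lm-freeze} with $r=2R$ to the factors of $W'/W$. Since $100(2R)^3\cdot2\delta\ell^{-25}\le\delta/\ell$, we get $W'(\phi,\cdot)\in\cC(\kappa_k+\delta/\ell)=\cC(\kappa_{k+1})$.

For (iii), define $P:\R^2\to\R^2$ to be the identity outside the disjoint discs $B(x,R)$, $x\in I_1$, and inside them put
\[
P(x+re)=x+\frac{R\max(r-2\ell,0)}{R-2\ell}\,e,\qquad0\le r\le R,\quad|e|=1.
\]
This map is continuous, collapses each $B(x,2\ell)$ to its center, and moves points by at most $2\ell$. It stretches radial directions by a factor of at most $R/(R-2\ell)=(1-22\ell^{-1/2})^{-1}$, and it does not stretch angular directions. So $T'=P\circ T$ is $\lambda_{k+1}$-Lipschitz and moves points by at most $3\ell\le\ell_{k+1}$.

Let $\psi=u\circ T'|_{\Z^2}$ vanish within distance $\ell_{k+1}$ of $\Z^2\setminus U$, and add $\psi$ to $\phi$.
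\begin{itemize}
\item $W$ is unchanged, because $\psi=(u\circ P)\circ T|_{\Z^2}$.
\item For $x\in I_1$, the map $T$ sends $B(x,\ell)$ into $B(x,2\ell)$. So $\psi$ is constant on $B(x,\ell)$, and the neutral function $N_x$ is unchanged.
\item For $x\in I_\partial$, the function $\psi$ vanishes on $B(x,\ell)$, because $2R+\ell\le\ell_{k+1}$. So $H_x$ is unchanged.
\end{itemize}
Thus $W'$ and $T'$ satisfy (iii), and Theorem~\ref{thm-step} is proved. \qed

\end{document}
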